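# A short proof of Bal's bulk–edge correspondence for self-adjoint boundary problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal recently expressed the edge index of an elliptic system on a half plane, with a differential self-adjoint boundary condition, through two rotation numbers and two spectral asymmetries. We give a short, self-contained proof of the full theorem. The integrand in the trace formula for the index is the derivative of an energy average of one explicit counting function, so the correspondence follows from the fundamental theorem of calculus. The limits at infinite momentum exist because Green's formula shows that the Calderón path is rational up to a vanishing error.

## 1. Introduction

### Known results

The main theorem of Bal [1, Theorem 5.13] is the formula
$$
\mathcal I=\mathcal R-\mathcal R_L+\eta\bigl(L_\infty,\Lambda^\Phi(+)\bigr)-\eta\bigl(L_\infty,\Lambda^\Phi(-)\bigr),
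$$
stated precisely in §2. It allows systems of any order, coefficients that vary near the boundary, and boundary conditions that are not elliptic. To my knowledge, the proof in [1] is the only one.

That proof identifies the index with a winding number, then with a spectral flow, and then with a signed count of eigenphase crossings. Separate arguments identify the index with the edge current and construct the endpoints $\Lambda^\Phi(\pm)$.

Kellendonk and Stoiber [2] had earlier proved relative correspondences by $K$-theory. General "spectral flow equals Maslov index" theorems [3, 4] address one link of the chain, but not the trace formulas or the endpoints. The sequel [5] treats interfaces in the whole plane and also passes through spectral flow.

### What is new

The theorem is Bal's. The new contribution is a proof with three simplifications.

1. **Eigenvalues are counted only at fixed momentum.** We write down an integer-valued function $n(\xi,E)$ of momentum and energy and prove
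$$
\operatorname{tr}\bigl(f(H_\xi)\,\partial_\xi g(H_\xi)\bigr)=\frac{d}{d\xi}\int f(E)g'(E)\,n(\xi,E)\,dE .
$$
Integrating in $\xi$ gives the index, the current and the right-hand side at once. No eigenvalue branch is followed, so collisions and tangencies need no discussion. This removes spectral flow, Rellich's theorem, analytic arcs and the choice of a generic energy [1, 4.15, 5.2–5.4]. It also removes the algebraic argument relating current and index [1, 4.6–4.7].

2. **The Calderón path is rational up to $o(1)$.** One application of Green's formula compares it with finitely many terms of a formal expansion. This removes the exponential dichotomies, the scale of weighted spaces and the graded Plücker limits [1, 3.13, 3.14, A.1].

3. **One ODE lemma gives the half-line theory.** It yields the signature of the Green form, self-adjointness, the description of the gap spectrum and smooth dependence on parameters. These have separate proofs in [1, 3.2, 3.5, 3.12, 3.19, 4.15].

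Besides textbook linear ODE and operator theory, we use only the following standard index formula [6].

> **(F)** If $U$ is unitary, $\Pi$ is an orthogonal projection and $[\Pi,U]$ is trace class, then $\Pi U\Pi+1-\Pi$ is Fredholm with index $-\operatorname{Tr}(U^*[\Pi,U])$.

### Credit for ingredients

The transport $\Phi$, the rationality of $U_L$, and the kernel computation in Lemma 4 follow [1] and are reproved here. Monotonicity of eigenphases in the energy goes back to Bott [7]; see also [8]. Counts of the form "phase of a determinant plus a sawtooth" are familiar for quantum graphs [9] and for the Maslov index [10]. Integrating such a count against a test function is the idea of Krein's trace formula [11]. The expansion in Lemma 5 is a classical boundary-layer expansion [12].

## 2. The theorem

Inner products are antilinear in the first argument, and $D=-i\partial$. We write $\mathsf L^2$ and $\mathsf H^p$ for the Lebesgue and Sobolev spaces of $\mathbb C^N$-valued functions on $(0,\infty)$.

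**The operator.** On $\Omega=\mathbb R_x\times(0,\infty)_y$, with $p\ge1$, let
$$
H=\sum_{k=0}^p a_k(y,D_x)D_y^k,\qquad H(\xi)=\sum_{k=0}^p a_k(y,\xi)D_y^k .
$$
The $N\times N$ matrix $a_k(y,\xi)$ is smooth in $y\ge0$ and polynomial of degree at most $p-k$ in $\xi$. The hypotheses [H1]–[H4] of [1] are as follows.

- $H$ is formally self-adjoint.
- Its principal symbol $\sigma(y;\xi,\zeta)$ is invertible for $y\geq 0$ and real $(\xi,\zeta)\ne0$.
- Its coefficients are constant for $y\ge y_0$.
- A nonempty open interval $\Delta$ contains no eigenvalue of $h(\xi,\zeta)=\sum_k a_k(y_0,\xi)\zeta^k$ for any real $\xi,\zeta$.

Fix $E_0\in\Delta$. Put $\kappa=pN/2$ and $\gamma u=(u,D_yu,\dots,D_y^{p-1}u)|_{y=0}$.

**The termination.** Let $B(\xi)$ be a $\kappa\times2\kappa$ matrix polynomial of degree at most $d$, of rank $\kappa$ for every real $\xi$. The field $L(\xi)=\ker B(\xi)$ is a *differential termination of order at most $d$* if $H$ is essentially self-adjoint on
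$$
\mathcal D_L=\{u\in H^p(\Omega;\mathbb C^N):B(D_x)\gamma u=0\}.
$$
Let $H_L$ be the closure. Let $H_\xi$ be $H(\xi)$ on the domain $\{u\in\mathsf H^p:B(\xi)\gamma u=0\}$. The edge spectrum *escapes* if each compact subset of $\Delta$ is disjoint from $\operatorname{spec}H_\xi$ for all large $|\xi|$.

**Index and current.** A *switch* is a bounded measurable real function equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Let $P(x)$ be any switch, and let $\Pi=1_{x\ge x_0}$. Let $\varphi$ be a smooth switch with $\varphi'=\varphi_1\varphi_2$, where $\varphi_1,\varphi_2\in C_c^\infty(\Delta;\mathbb R)$. Define
$$
U=e^{2\pi i\varphi(H_L)},\qquad \mathcal I=\operatorname{Ind}(\Pi U\Pi+1-\Pi),
$$
$$
T_P=i\bigl((E\varphi_1)(H_L)\,P\,\varphi_2(H_L)-\varphi_1(H_L)\,P\,(E\varphi_2)(H_L)\bigr),\qquad \sigma_I=\operatorname{Tr}T_P .
$$
Here $E\varphi_j$ is the function $E\mapsto E\varphi_j(E)$.

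**Boundary unitaries.** The assertions in this paragraph are proved in §3. The Green matrix $A(\xi)$ is defined by
$$
\langle v,H(\xi)u\rangle-\langle H(\xi)v,u\rangle=i\langle\gamma v,A(\xi)\gamma u\rangle,\qquad u,v\in\mathsf H^p. \tag{1}
$$
The transport is $\Phi(\xi)=(A(0)^{-1}A(\xi))^{-1/2}$, given by a terminating binomial series. Choose an invertible $S$ with $A(0)=S^*\operatorname{diag}(1_\kappa,-1_\kappa)S$, and set
$$
\binom{\Gamma_+u}{\Gamma_-u}=S\,\Phi(\xi)^{-1}\gamma u .
$$
There are unitary $\kappa\times\kappa$ matrices $U_L(\xi)$ and $U_+(\xi,E)$, for $E\in\Delta$, with the following properties.

- The condition $\gamma u\in L(\xi)$ reads $\Gamma_+u=U_L(\xi)\Gamma_-u$.
- The space $\Lambda^+(\xi,E)$ of Cauchy data of $\mathsf L^2$ solutions of $H(\xi)u=Eu$ is given by $\Gamma_+u=U_+(\xi,E)\Gamma_-u$.

These unitaries represent the transported Lagrangians $L^\Phi=\Phi^{-1}L$ and $\Lambda^\Phi=\Phi^{-1}\Lambda^+$ of [1], where $S$ is obtained by diagonalizing $A(0)$.

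For a unitary $W$ with eigenvalues $e^{i\theta_j}$, $0<\theta_j<2\pi$, the spectral asymmetry is
$$
\eta(W)=\sum_{j=1}^{\kappa}\Bigl(\frac12-\frac{\theta_j}{2\pi}\Bigr).
$$
It is continuous on the set of unitaries without eigenvalue $1$. Finally, using continuous arguments, put
$$
\mathcal R=\frac1{2\pi}\bigl[\arg\det U_+(\xi,E_0)\bigr]_{-\infty}^{+\infty},\qquad
\mathcal R_L=\frac1{2\pi}\bigl[\arg\det U_L(\xi)\bigr]_{-\infty}^{+\infty}.
$$

**Theorem (Bal).** *Let $L$ be a differential termination of order at most $d$ with escaping edge spectrum.*

**(a)** *The operators $[\Pi,U]$ and $T_P$ are trace class, and $\mathcal I=2\pi\sigma_I$.*

**(b)** *The limits $U_+(\pm)=\lim_{\xi\to\pm\infty}U_+(\xi,E_0)$ exist. The matrix $U_L(\xi)$ has the same limit $U_\infty$ at both ends, and*
$$
\mathcal R_L\in\mathbb Z,\qquad |\mathcal R_L|\le\kappa(d+p-1).
$$

**(c)** *Suppose that $L$ is admissible, that is, neither matrix $U_\infty^{-1}U_+(\pm)$ has eigenvalue $1$. Then*
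$$
\mathcal I=\mathcal R-\mathcal R_L+\eta\bigl(U_\infty^{-1}U_+(+)\bigr)-\eta\bigl(U_\infty^{-1}U_+(-)\bigr).
$$

In the notation of [1], $L_\infty$ and $\Lambda^\Phi(\pm)$ are the Lagrangians represented by $U_\infty$ and $U_+(\pm)$. Admissibility says that $L_\infty$ is transverse to both endpoints, and $\eta(L_\infty,\Lambda^\Phi(\pm))$ means $\eta(U_\infty^{-1}U_+(\pm))$.

## 3. The half-line problem

**Lemma 1.** *The number $\kappa$ is an integer. For $\xi\in\mathbb R$ and $z\in\Delta\cup(\mathbb C\setminus\mathbb R)$, the map $H(\xi)-z:\mathsf H^p\to\mathsf L^2$ is onto. Its kernel has dimension $\kappa$ and contains every $\mathsf L^2$ solution, and $\gamma$ is injective on it.*

*Proof.* The leading coefficient $a_p(y)=\sigma(y;0,1)$ is invertible. So solutions are determined by their Cauchy data, and they extend uniquely from $[y_0,\infty)$ to $[0,\infty)$.

The polynomial $\zeta\mapsto\det(h(\xi,\zeta)-z)$ has degree $pN$ and no real root. For $z\in\Delta$ its coefficients are real, so exactly half of its roots have $\operatorname{Im}\zeta>0$. By continuity the same holds on the connected set $\Delta\cup(\mathbb C\setminus\mathbb R)$. The square-integrable solutions on $[y_0,\infty)$ are the exponential polynomials belonging to these $\kappa$ roots, counted with multiplicity. This describes the kernel.

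To solve $(H(\xi)-z)u=f$, extend $f$ by zero and solve $(h(\xi,D_y)-z)u=f$ on $\mathbb R$ by Fourier transform. Keep this solution on $[y_0,\infty)$ and continue it to $y=0$ by the original equation. ∎

Consequently, for a bounded linear map $\ell:\mathsf H^p\to\mathbb C^\kappa$,
$$
(H(\xi)-z,\ \ell):\mathsf H^p\to\mathsf L^2\oplus\mathbb C^\kappa
\ \text{ is invertible}\iff \ell\text{ is injective on }\ker(H(\xi)-z). \tag{2}
$$
We use this with $\ell$ polynomial in $\xi$. The map in (2) is then a polynomial family between fixed Hilbert spaces. It is therefore invertible on an open set of $(\xi,z)$, and its inverse is smooth there.

**The Green matrix and the transport.** Integration by parts gives
$$
\langle w,D^ku\rangle-\langle D^kw,u\rangle=i\sum_{j+l=k-1}\langle D^jw(0),D^lu(0)\rangle .
$$
Taking $w=a_k^*v$ and summing over $k$ gives (1). The matrix $A(\xi)$ is Hermitian because $\gamma$ is onto and the left side of (1) is skew-Hermitian.

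Number its $N\times N$ blocks from $0$ to $p-1$. The block $A_{jl}$ involves only the $a_k$ with $k\ge j+l+1$ and their $y$-derivatives. Hence it vanishes for $j+l>p-1$, equals $a_p(0)$ for $j+l=p-1$, and otherwise has degree at most $p-1-j-l$ in $\xi$.

Let $\mathcal T$ be the algebra of block lower triangular matrix polynomials whose $(j,l)$ block has degree at most $j-l$. Reversing the block rows of $A(\xi)$ gives an element of $\mathcal T$ with diagonal blocks $a_p(0)$. So $A(0)$ is invertible, and
$$
A(0)^{-1}A(\xi)=1+Z(\xi),
$$
where $Z\in\mathcal T$ has zero diagonal blocks. Thus $Z^p=0$, and $\Phi^{\pm1}=(1+Z)^{\mp1/2}$ are real polynomials in $Z$. In particular,
$$
\Phi\text{ and }\Phi^{-1}\text{ lie in }\mathcal T\text{ and have degree at most }p-1. \tag{3}
$$
Since $A(0)Z=A(\xi)-A(0)$ is Hermitian, $Z^*A(0)=A(0)Z$. Therefore
$$
\Phi^*A(\xi)\Phi=A(0)\Phi(1+Z)\Phi=A(0).
$$

**The unitary $U_+$.** By Lemma 1 and (1), $\Lambda^+(\xi,E)$ is a $\kappa$-dimensional subspace of $\mathbb C^{2\kappa}$ on which the form $A(\xi)$ vanishes. Taking $\xi=0$ shows that the nondegenerate form $A(0)$ has signature $(\kappa,\kappa)$. So $S$ exists, and (1) becomes
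$$
\langle v,H(\xi)u\rangle-\langle H(\xi)v,u\rangle
=i\langle\Gamma_+v,\Gamma_+u\rangle-i\langle\Gamma_-v,\Gamma_-u\rangle. \tag{4}
$$
On a $\kappa$-dimensional subspace where the form vanishes, $|\Gamma_+u|=|\Gamma_-u|$. Such a subspace is therefore the graph of a unitary. This defines $U_+$.

By (2) with $\ell=\Gamma_-$, there is a smooth family of injective maps $\Psi=\Psi(\xi,E):\mathbb C^\kappa\to\mathsf H^p$ with
$$
(H(\xi)-E)\Psi=0,\qquad \Gamma_-\Psi=1,\qquad \Gamma_+\Psi=U_+ .
$$
In particular $U_+$ is smooth. Adjoints and norms of $\Psi$ will refer to $\mathsf L^2$.

**The unitary $U_L$ and the operator $H_L$.** Fix a linear map $\mathcal E:\mathbb C^{2\kappa}\to C_c^\infty([0,\infty);\mathbb C^N)$ with $\gamma\mathcal E=1$. Let $\pi(\xi)$ be the orthogonal projection onto $L(\xi)$. It is smooth because $B$ has constant rank.

For $\rho\in C_c^\infty(\mathbb R)$ and $w\in\mathbb C^{2\kappa}$, the function whose Fourier transform in $x$ is $\rho(\xi)\mathcal E\pi(\xi)w$ lies in $\mathcal D_L$. Symmetry of $H_L$ gives $\int|\rho|^2\langle\pi w,A\pi w\rangle\,d\xi=0$. As $\rho$ and $w$ are arbitrary, the form $A(\xi)$ vanishes on $L(\xi)$. This defines $U_L$ and shows that $H_\xi$ is symmetric.

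Now use (2) with $\ell=B(\xi)\gamma$. A symmetric operator has no nonreal eigenvalue, so $H_\xi-z$ is onto for nonreal $z$. Hence $H_\xi$ is self-adjoint. Its resolvent is smooth in $(\xi,z)$ wherever (2) is invertible. After Fourier transform in $x$, the self-adjoint operator $\int^\oplus H_\xi\,d\xi$ extends $H|_{\mathcal D_L}$, so it equals $H_L$.

Finally, put
$$
W(\xi,E)=U_L(\xi)^{-1}U_+(\xi,E).
$$
By (2), a point $E\in\Delta$ lies in $\operatorname{spec}H_\xi$ only if it is an eigenvalue, and
$$
\ker(H_\xi-E)=\Psi\ker(W-1). \tag{5}
$$

## 4. The counting function

Since $\mathbb R\times\Delta$ is simply connected, $\det W=e^{i\Theta}$ for a continuous real function $\Theta$. For $E\in\Delta\setminus\operatorname{spec}H_\xi$, define
$$
n(\xi,E)=\frac{\Theta(\xi,E)}{2\pi}+\eta\bigl(W(\xi,E)\bigr)-\frac\kappa2 . \tag{6}
$$
This equals $(\Theta-\sum_j\theta_j)/2\pi$, which is an integer. It is continuous on its open domain, so it is locally constant.

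Let $K\subset\Delta$ be a compact interval containing $E_0$. By escape, $n$ is defined on the two half-strips $\{\pm\xi\ge R\}\times K$ when $R$ is large. It therefore takes constant values $n_\pm$ on them, and these values do not depend on $K$. Set
$$
\nu=n_+-n_- .
$$
We will show that both sides of the formula in (c) equal $\nu$.

**Lemma 2.** *Fix $\xi$. The spectrum of $H_\xi$ in $\Delta$ is discrete. If $E_1<E_2$ lie in $\Delta\setminus\operatorname{spec}H_\xi$, then $n(\xi,E_1)-n(\xi,E_2)$ is the number of eigenvalues in $(E_1,E_2)$, with multiplicity.*

*Proof.* Omit $\xi$ from the notation. Applying (4) to solutions at two energies gives
$$
W(E)^*W(E')-1=U_+(E)^*U_+(E')-1=-i(E'-E)\,\Psi(E)^*\Psi(E'). \tag{7}
$$
Let $E$ be an eigenvalue of multiplicity $m$. By (5), exactly $m$ eigenvalues of $W(E')$ tend to $1$ as $E'\to E$.

Let $\lambda$ be one of them, with unit eigenvector $\beta'$. Let $\beta$ be the orthogonal projection of $\beta'$ onto $\ker(W(E)-1)$. Since $(W(E)-1)\beta'\to0$, we have $\beta'-\beta\to0$. Taking the matrix element of (7) between $\beta$ and $\beta'$ gives
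$$
(\lambda-1)|\beta|^2=-i(E'-E)\bigl(\|\Psi(E)\beta'\|^2+o(1)\bigr).
$$
The norm on the right is bounded below because $\Psi(E)$ is injective. So, for $E'$ near $E$, we have $\operatorname{Im}\lambda>0$ when $E'<E$, and $\operatorname{Im}\lambda<0$ when $E'>E$.

Thus $E$ is isolated in the spectrum. As $E'$ increases through $E$, exactly $m$ of the phases $\theta_j$ jump from $0$ to $2\pi$. The other phases and $\Theta$ are continuous, so $n$ drops by $m$. ∎

## 5. The index and the current

We write $\operatorname{tr}$ for traces of matrices and of operators on $\mathsf L^2$.

**Lemma 3.** *Let $f,g\in C_c^\infty(\Delta)$. Then $\xi\mapsto g(H_\xi)$ is compactly supported and smooth in Hilbert–Schmidt norm, and*
$$
\operatorname{tr}\bigl(f(H_\xi)\,\partial_\xi g(H_\xi)\bigr)=\frac d{d\xi}\int f(E)g'(E)\,n(\xi,E)\,dE. \tag{8}
$$

*Proof.* Compact support follows from escape. The other claims are local, so we work near a fixed $\xi_0$. Choose $E_1,E_2\in\Delta\setminus\operatorname{spec}H_{\xi_0}$ such that $(E_1,E_2)$ contains the supports of $f$ and $g$.

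Integrate $(z-H_\xi)^{-1}$ and $z(z-H_\xi)^{-1}$ over the circle with diameter $[E_1,E_2]$. This shows that the spectral projection $Q_\xi$ of $(E_1,E_2)$ and the operator $H_\xi Q_\xi$ are smooth near $\xi_0$. By Lemma 2, $Q_\xi$ has finite rank $r$, which is locally constant.

Apply $Q_\xi$ to a basis of $\operatorname{Ran}Q_{\xi_0}$ and orthonormalize. This gives a smooth isometry $J(\xi):\mathbb C^r\to\mathsf L^2$ with range $\operatorname{Ran}Q_\xi$. The Hermitian matrix $M=J^*H_\xi J$ is smooth, and
$$
f(H_\xi)=Jf(M)J^*,\qquad g(H_\xi)=Jg(M)J^*.
$$

For $G\in C_c^\infty(\mathbb R)$, the matrix $G(M)$ is smooth in $\xi$, and
$$
\operatorname{tr}\bigl(C\,\partial_\xi G(M)\bigr)=\operatorname{tr}\bigl(C\,G'(M)\,\partial_\xi M\bigr)
\quad\text{whenever }C\text{ commutes with }M(\xi).
$$
Indeed, this holds for $e^{itM}$ by Duhamel's formula and cyclicity, and then for $G(M)$ by Fourier inversion. In particular $g(H_\xi)$ is smooth.

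Choose $G$ with $G(E)=\int_{E_1}^Efg'$ on $[E_1,E_2]$. The terms containing $\partial_\xi J$ on the left of (8) add up to $\operatorname{tr}\bigl((fg)(M)\,\partial_\xi(J^*J)\bigr)=0$. So the left side equals
$$
\operatorname{tr}\bigl(f(M)\,\partial_\xi g(M)\bigr)=\operatorname{tr}\bigl((fg')(M)\,\partial_\xi M\bigr)=\partial_\xi\operatorname{tr}G(M).
$$
By Lemma 2, for almost every $E\in(E_1,E_2)$ the matrix $M$ has $n(\xi,E)-n(\xi,E_2)$ eigenvalues above $E$. Hence
$$
\operatorname{tr}G(M)=\int f(E)g'(E)\bigl(n(\xi,E)-n(\xi,E_2)\bigr)\,dE .
$$
Since $n(\xi,E_2)$ is constant near $\xi_0$, this proves (8). ∎

**Lemma 4.** *For $f,g\in C_c^\infty(\Delta)$ and every switch $P$, the operator $[P,g(H_L)]$ is trace class, and*
$$
\operatorname{Tr}\bigl(f(H_L)[P,g(H_L)]\bigr)=\frac{i\nu}{2\pi}\int fg'\,dE. \tag{9}
$$

*Proof.* Abbreviate $f(H_L)$ and $g(H_L)$ to $f$ and $g$. The operator $g$ is convolution in $x$ with
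$$
k_g(t)=\frac1{2\pi}\int e^{it\xi}g(H_\xi)\,d\xi .
$$
By Lemma 3, $k_g$ decays rapidly in Hilbert–Schmidt norm. The kernel of $[P,g]$ is $(P(x)-P(x'))k_g(x-x')$, which vanishes unless $|x|\le C+|x-x'|$.

With $\langle x\rangle=(1+x^2)^{1/2}$, it follows that $f\langle x\rangle^{-1}$ and $\langle x\rangle[P,g]$ have square-integrable kernels. Their product $f[P,g]$ is therefore trace class. By taking adjoints, every operator of the form $[P,f]g$ is trace class too. Choose $\chi\in C_c^\infty(\Delta)$ with $\chi g=g$. Then $[P,g]=\chi[P,g]+[P,\chi]g$ is trace class.

The trace of a product of two Hilbert–Schmidt operators can be computed from their kernels. Using $\int(P(x+t)-P(x))\,dx=t$ and then Parseval's identity, we get
$$
\operatorname{Tr}(f[P,g])=\int t\,\operatorname{tr}\bigl(k_f(-t)k_g(t)\bigr)\,dt
=\frac i{2\pi}\int\operatorname{tr}\bigl(f(H_\xi)\,\partial_\xi g(H_\xi)\bigr)\,d\xi .
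$$
By (8) and the fundamental theorem of calculus, the last integral is $(n_+-n_-)\int fg'$. ∎

**Proof of (a).** Take $g=e^{2\pi i\varphi}-1\in C_c^\infty(\Delta)$. The commutator $[\Pi,U]=[\Pi,g]$ is trace class. Its trace is zero because it is off-diagonal with respect to $\Pi$. By (F), (9) and $\int g'=0$,
$$
\mathcal I=-\operatorname{Tr}(\bar g[\Pi,g])=\frac\nu{2\pi i}\int(1+\bar g)g'\,dE=\nu\int\varphi'\,dE=\nu. \tag{10}
$$
Likewise $T_P=i\bigl((E\varphi_1)[P,\varphi_2]-\varphi_1[P,E\varphi_2]\bigr)$ is trace class, and (9) gives
$$
2\pi\sigma_I=-\nu\int\bigl(E\varphi_1\varphi_2'-\varphi_1(E\varphi_2)'\bigr)\,dE=\nu\int\varphi_1\varphi_2\,dE=\nu. \qquad∎
$$

## 6. Infinite momentum

**Lemma 5.** *On each half-line $\pm\xi>0$, the matrix $U_+(\xi,E_0)$ differs from a rational matrix function by $O(|\xi|^{-2})$ as $|\xi|\to\infty$. In particular, the limits $U_+(\pm)$ exist.*

*Proof.* Fix the sign, put $\xi=\pm1/\varepsilon$, and let $\varepsilon\downarrow0$.

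*Step 1: a crude bound on exact solutions.* By escape, $\|(H_\xi-E_0)^{-1}\|\le C$ for small $\varepsilon$. Let $\psi\in\mathsf H^p$ solve $H(\xi)\psi=E_0\psi$. The function $\psi-\mathcal E\gamma\psi$ has zero Cauchy data, so it lies in the domain of $H_\xi$. Hence
$$
\|\psi\|\le\|\mathcal E\gamma\psi\|+C\|(H(\xi)-E_0)\mathcal E\gamma\psi\|\le C'\varepsilon^{-p}|\gamma\psi| .
$$
For $\Psi=\Psi(\xi,E_0)$, (3) gives $\gamma\Psi=\Phi S^{-1}\binom{U_+}{1}=O(\varepsilon^{1-p})$. Therefore
$$
\|\Psi\|=O(\varepsilon^{1-2p}). \tag{11}
$$

*Step 2: approximate solutions.* In the variable $s=y/\varepsilon$, Taylor's formula gives
$$
\varepsilon^p(H(\xi)-E_0)=\sum_k\varepsilon^{p-k}a_k(\varepsilon s,\pm1/\varepsilon)D_s^k-\varepsilon^pE_0
=\sum_{j<4p}\varepsilon^j\mathcal L_j+\varepsilon^{4p}\mathcal N_\varepsilon .
$$
Here $\mathcal L_0=\sigma(0;\pm1,D_s)$, and each $\mathcal L_j$ is a differential operator with polynomial coefficients. The coefficients of $\mathcal N_\varepsilon$ are $O((1+s)^{4p})$ uniformly in $\varepsilon\le1$, since all derivatives of the coefficients of $H$ are bounded.

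Let $\mathcal S$ be the space of restrictions of Schwartz functions to $[0,\infty)$. The map $\mathcal L_0:\mathcal S\to\mathcal S$ is onto: extend to the line and apply the Fourier multiplier $\sigma(0;\pm1,\zeta)^{-1}$. By the root count in Lemma 1, its kernel has dimension $\kappa$.

Let $v_0$ be an $N\times\kappa$ matrix whose columns form a basis of this kernel. Solve successively, with columns in $\mathcal S$,
$$
\mathcal L_0v_j=-\sum_{l=1}^j\mathcal L_lv_{j-l}\qquad(0<j<4p).
$$
Regard $V(y)=\sum_{j<4p}\varepsilon^jv_j(y/\varepsilon)$ as a map $\mathbb C^\kappa\to\mathsf H^p$. By construction,
$$
\|(H(\xi)-E_0)V\|=O(\varepsilon^{3p}). \tag{12}
$$
Its Cauchy data are
$$
\gamma V=\operatorname{diag}(1_N,\varepsilon^{-1}1_N,\dots,\varepsilon^{1-p}1_N)\sum_{j<4p}\varepsilon^j\gamma v_j .
$$
Since $\gamma v_0$ is injective, $|\gamma V\beta|\ge c|\beta|$ for all $\beta\in\mathbb C^\kappa$ and small $\varepsilon$. By (3), the matrices $X=\Gamma_+V$ and $Y=\Gamma_-V$ are Laurent polynomials in $\varepsilon$, and
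$$
|X\beta|+|Y\beta|\ge c'\varepsilon^{p-1}|\beta|. \tag{13}
$$

*Step 3: Green's formula.* Apply (4) to $\Psi$ and $V$, and use (11) and (12):
$$
i(U_+^*X-Y)=\Psi^*(H(\xi)-E_0)V=O(\varepsilon^{p+1}).
$$
Since $U_+$ is unitary, $|X\beta|\le|Y\beta|+C\varepsilon^{p+1}|\beta|$. By (13), $Y$ is then invertible for small $\varepsilon$, with $Y^{-1}=O(\varepsilon^{1-p})$. Hence
$$
U_+=XY^{-1}+O(\varepsilon^2).
$$
The matrix $XY^{-1}$ is rational in $\varepsilon$. It stays bounded as $\varepsilon\downarrow0$, because $U_+$ does, so it converges. ∎

**Proof of (b).** Lemma 5 gives the limits $U_+(\pm)$. Write $B\Phi S^{-1}=(C_+,C_-)$ with $\kappa\times\kappa$ blocks. By (3), these blocks are polynomials of degree at most $d+p-1$.

For real $\xi$, the kernel of $(C_+,C_-)$ is $\{(U_L\beta,\beta):\beta\in\mathbb C^\kappa\}$. It contains no nonzero vector $(\alpha,0)$. So $C_+$ is invertible and
$$
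U_L=-C_+^{-1}C_- .
$$
Thus $U_L$ is rational and bounded on $\mathbb R$. It therefore has the same limit at both ends, and $\mathcal R_L$ is an integer.

The polynomials $\det C_\pm$ have no real zeros and have degree at most $\kappa(d+p-1)$. Each linear factor changes its argument by $\pm\pi$ along $\mathbb R$. Hence $|\mathcal R_L|\le\kappa(d+p-1)$. ∎

**Proof of (c).** By (10) and (6), for all large $R$,
$$
\mathcal I=\frac{\Theta(R,E_0)-\Theta(-R,E_0)}{2\pi}+\eta\bigl(W(R,E_0)\bigr)-\eta\bigl(W(-R,E_0)\bigr). \tag{14}
$$
Let $R\to\infty$. The first term tends to $\mathcal R-\mathcal R_L$, because $\det W=\det U_+/\det U_L$. By (b), $W(\pm R,E_0)$ tends to $U_\infty^{-1}U_+(\pm)$. By admissibility, $\eta$ is continuous at these two matrices. This proves the theorem. ∎

## 7. Remarks

**Inadmissible terminations.** For large $\pm\xi$, (6) reads $\eta(W(\xi,E_0))=n_\pm+\kappa/2-\Theta(\xi,E_0)/2\pi$. So the asymmetries have limits even without admissibility, and (14) gives the regularized formula of [1, Proposition 5.11] for differential terminations.

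**Smooth boundary conditions.** Suppose $B(\xi)$ is merely smooth, of rank $\kappa$, with the form $A(\xi)$ vanishing on its kernel. Define $H_L=\int^\oplus H_\xi\,d\xi$. Under escape, the proofs of (a) and (14) are unchanged. The corresponding results in [1, Theorems 4.15 and 5.9(i)] assume real analyticity in $\xi$.

**A check of signs.** Take $H=D_x^2+D_y^2$, $\Delta=(-\infty,0)$ and $B(\xi)=(1,i\xi)$. With $k=\sqrt{\xi^2-E}$, one finds
$$
U_+=\frac{1+ik}{1-ik},\qquad U_L=-\frac{1-i\xi}{1+i\xi}.
$$
So $\mathcal R=0$, $\mathcal R_L=-1$, both asymmetries vanish, and $\mathcal I=1$. This agrees with the single increasing edge branch $E=\xi^2-\xi^{-2}$, $\xi>0$, of the same example in [1, §2].
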